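\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Extremals for $L^p$ perturbed Trudinger-Moser inequalities]
{A short proof of the threshold theorem for $L^p$ perturbed Trudinger-Moser inequalities on bounded planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\mathbb{R}^2$ be a bounded domain and
\[
S_\Omega(\lambda,p)=\sup_{u\in H_0^1(\Omega),\ \|\nabla u\|_{2}\le1}\int_\Omega\big(e^{4\pi u^2}-\lambda|u|^p\big)\,dx .
\]
Chen, Jiang, Lu and Zhu proved by blow-up analysis that this supremum is always attained when $p>2$, and that a finite positive value of $\lambda$ separates attainment from non-attainment when $1\le p\le2$. We deduce both statements from one inequality: the Trudinger-Moser functional exceeds its concentration level by at most $C\|u\|_{1}^2$. The inequality follows from an elementary comparison of two level sets and the logarithmic Hardy-Littlewood-Sobolev inequality. The proof uses no Euler-Lagrange equation, no blow-up analysis and no regularity of $\partial\Omega$.
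\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^2$ be a bounded domain, let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$, and put
\[
\mathcal{H}=\{u\in H_0^1(\Omega):\|\nabla u\|_2\le1\}.
\]
Functions in $\mathcal H$ need not be bounded, but they are exponentially integrable \cite{Tru}. The sharp form of this fact is Moser's inequality \cite{Mos}
\begin{equation}\label{moser}
\sup_{u\in\mathcal{H}}\int_\Omega e^{4\pi u^2}dx<\infty .
\end{equation}

Whether the supremum is attained depends on how it compares with the values produced by concentrating sequences. Write the Dirichlet Green function and the harmonic radius of $\Omega$ as
\[
G_\Omega(x,y)=-\frac1{2\pi}\log|x-y|-H_\Omega(x,y),\qquad r_\Omega(x)=e^{-2\pi H_\Omega(x,x)}.
\]
Carleson and Chang \cite{CC} for the disc, and Flucher \cite{Flu} for other domains, showed that the optimal concentration level is
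\begin{equation}\label{level}
S_\Omega^\delta=|\Omega|+\pi e\rho^2,\qquad\text{where }\rho=\sup_{x\in\Omega}r_\Omega(x).
\end{equation}
They also showed that the supremum in \eqref{moser} is larger than $S_\Omega^\delta$, and is therefore attained.

Extremals can disappear when the functional is perturbed. Mancini and Thizy \cite{MT} and Thizy \cite{Thi} proved results of this kind by expanding the Dirichlet energy of blowing-up critical points, a method that goes back to \cite{MalM,ManM,DT}. For the disc and the plane, Ibrahim, Masmoudi, Nakanishi and Sani \cite{IMNS} found the borderline nonlinearity by an asymptotic analysis of radial functions.

Here we consider the additive perturbation
\[
S_\Omega(\lambda,p)=\sup_{u\in\mathcal{H}}\int_\Omega\big(e^{4\pi u^2}-\lambda|u|^p\big)\,dx,\qquad\lambda\in\mathbb{R},\quad1\le p<\infty .
\]
(Subtracting $1$ from the integrand, as is sometimes done, only shifts all values by $|\Omega|$.) The case $p=2$ was studied by de Figueiredo, do \'O and Ruf \cite{FDR} and by Li \cite{Li}, and Hashizume \cite{Has} found a threshold for attainment on the disc. The problem on $\mathbb{R}^2$ is treated in \cite{CJLZ2,GL}. For general bounded domains, where one cannot reduce to radial functions, Chen, Jiang, Lu and Zhu \cite{CJLZ} obtained the following two theorems.

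\begin{theorem}\label{thA}
If $p>2$, then $S_\Omega(\lambda,p)$ has a maximizer for every $\lambda\in\mathbb{R}$.
\end{theorem}

\begin{theorem}\label{thB}
For each $p\in[1,2]$ there is $\lambda^*(p)\in(0,\infty)$ with the following properties. If $\lambda<\lambda^*(p)$, then $S_\Omega(\lambda,p)$ has a maximizer. If $\lambda>\lambda^*(p)$, then $S_\Omega(\lambda,p)=S_\Omega^\delta$ and there is no maximizer.
\end{theorem}

The hard part is the finiteness of $\lambda^*(p)$. The proof in \cite{CJLZ}, the only one we know for general domains, follows a sequence of maximizers as $\lambda\to\infty$. It needs the classification of solutions of the Liouville equation and of its linearization, pointwise gradient estimates, a higher order expansion of radial solutions, and a comparison principle between radial and non-radial solutions. We avoid all of these by proving directly an inequality that holds for every admissible function.

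\begin{theorem}\label{thC}
For every bounded domain $\Omega\subset\mathbb{R}^2$ there is a constant $C$ such that
\begin{equation}\label{main}
\int_\Omega e^{4\pi u^2}dx\le S_\Omega^\delta+C\|u\|_1^2\qquad\text{for all }u\in\mathcal{H}.
\end{equation}
\end{theorem}

For $p\le2$ we have $\|u\|_1^2\le C\|u\|_p^p$ on $\mathcal H$, so \eqref{main} gives $\lambda^*(p)<\infty$ at once. It also contains the upper bound for concentrating sequences, which therefore need not be quoted from \cite{CC,Flu}.

The idea of the proof is as follows. Let $v=\sqrt{4\pi}\,|u|$. Comparing the areas of two level sets shows that, unless \eqref{main} holds for a crude reason, there is a height $\gamma\geq 1$ such that $\int(e^{v^2}-1)\,dx$ comes mainly from the set where $v=\gamma+O(1/\gamma)$. The same comparison gives $\|v\|_1\ge c/\gamma$, so errors of order $\gamma^{-2}$ are harmless. Let $I$ be the mass of $e^{v^2}dx$ on $\{v>\gamma/2\}$, and let $\nu$ be this measure divided by $I$. The logarithmic Hardy-Littlewood-Sobolev inequality gives
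\[
\log\frac{I}{\pi e}\le\operatorname{Var}_\nu(v)-4\pi\iint H_\Omega\,d\nu\,d\nu .
\]
The variance is $O(\gamma^{-2})$, and the last term is at most $\log\rho^2+O(\gamma^{-2})$. Thus the sharp constant comes from one exact inequality, and everything else is needed only up to constant factors.

Several of the ideas have earlier sources. The comparison of two levels is a variant of the arguments of Moser \cite{Mos} and Adams \cite[Lemma 1]{Ada}. The logarithmic Hardy-Littlewood-Sobolev inequality is due to Carlen and Loss \cite{CL} and Beckner \cite{Bec}. It is dual to Onofri's inequality, a version of which is the key lemma of \cite{CC}. Weighing entropy against Green energy is standard in the mean field theory of vortices \cite{CLMP}. Li and Sun \cite{LS} recently used the entropy of the Gibbs measure to study the unperturbed radial problem. Our test functions are the usual bubbles, transplanted as in \cite{Flu}.

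Section 2 collects the preliminaries and derives Theorem \ref{thA} from Theorem \ref{thC}. Section 3 proves Theorem \ref{thC} and then Theorem \ref{thB}. The Appendix contains a short proof of the logarithmic Hardy-Littlewood-Sobolev inequality. Beyond textbook facts on Sobolev spaces and Green functions, we then rely only on \eqref{moser} and on the rearrangement inequalities of P\'olya-Szeg\H{o} and Riesz \cite{LL}.

The letters $c$ and $C$ stand for positive constants that depend only on $\Omega$.

\section{Preliminaries and attainability for $p>2$}

A dilation of $\Omega$ multiplies $S_\Omega(\lambda,p)$ and $S^\delta_\Omega$ by the same factor, and changes only the constant in \eqref{main}. We therefore assume that $\operatorname{diam}\Omega\le1/4$. Functions in $H_0^1(\Omega)$ are extended by zero. We write
\begin{gather*}
D(v)=\frac1{4\pi}\int_{\mathbb{R}^2}|\nabla v|^2dx,\qquad\tau=-\log\rho^2,\\
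\ell(x,y)=\log\frac1{|x-y|^2},\qquad K=4\pi G_\Omega,\qquad k=\ell-K=4\pi H_\Omega .
\end{gather*}
On $\Omega\times\Omega$ we have $\ell\ge\log16$ and, by the maximum principle, $k\ge\log16$. In particular
\[
0<K\le\ell,\qquad k(x,x)=-\log r_\Omega^2(x)\ge\tau>0 .
\]

We use three standard properties of the Green function of a bounded domain. First, it is the increasing limit of the Green functions of smooth subdomains exhausting $\Omega$. Second, for $x\in\Omega$ and $s>0$,
\begin{equation}\label{trunc}
\min\{K(\cdot,x),s\}\in H_0^1(\Omega),\qquad D\big(\min\{K(\cdot,x),s\}\big)=s .
\end{equation}
Third, for bounded $f$ the function $U=\int_\Omega K(\cdot,y)f(y)\,dy$ is the solution in $H_0^1(\Omega)$ of $-\Delta U=4\pi f$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{dual}
\Big(\int_\Omega vf\,dx\Big)^2\le D(v)\iint K(x,y)f(x)f(y)\,dx\,dy,\qquad v\in H_0^1(\Omega).
\end{equation}

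We also need two classical inequalities. The first is proved in the Appendix.

\begin{proposition}[\cite{CL,Bec}]\label{HLS}
If $f\ge0$ is a bounded function with compact support in $\mathbb{R}^2$ and $\int f\,dx=1$, then
\[
\iint\ell(x,y)f(x)f(y)\,dx\,dy\le\int f\log f\,dx+\log(\pi e).
\]
\end{proposition}

\begin{lemma}\label{cond}
Let $0\le v\in H_0^1(\Omega)$ and $\mu(t)=|\{v>t\}|$. If $0\le a<b$ and $\mu(b)>0$, then
\[
(b-a)^2\le\log\frac{\mu(a)}{\mu(b)}\cdot\frac1{4\pi}\int_{\{a<v<b\}}|\nabla v|^2dx .
\]
\end{lemma}

\begin{proof}
The Schwarz symmetrization $w$ of $\min\{(v-a)_+,b-a\}$ equals $b-a$ on the centered disc of area $\mu(b)$ and vanishes outside the one of area $\mu(a)$. The Cauchy-Schwarz inequality along a radius gives $(b-a)^2\le D(w)\log(\mu(a)/\mu(b))$. By the P\'olya-Szeg\H{o} inequality, symmetrization does not increase $D$.
\end{proof}

One family of test functions gives all the lower bounds we need.

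\begin{lemma}\label{test}
For all $\lambda\in\mathbb{R}$ and $p\ge1$ we have $S_\Omega(\lambda,p)\ge S_\Omega^\delta$. The inequality is strict if $\lambda=0$ or $p>2$.
\end{lemma}

\begin{proof}
For $R>0$ and $s\geq0$ let $\phi(s)=\log\frac{1+R}{1+Re^{-s}}$. Then $\phi$ is increasing, $0\le\phi(s)\le s$, and $\phi(s)\to s$ as $R\to\infty$. The substitution $y=Re^{-s}$ gives
\[
\beta^2:=\int_0^\infty\phi'^2ds=\log(1+R)-\frac R{1+R},\qquad\int_0^\infty e^{2\phi-s}ds=1+R .
\]
Put $w=\phi/\beta$. We use $e^{w^2}-1\ge w^2$ for $s<\beta^2/2$, and $w^2\ge2\phi-\beta^2$ for $s>\beta^2/2$. Since $\int_0^{\beta^2/2}e^{2\phi-\beta^2-s}ds\le e^{-\beta^2/2}$, we obtain
\[
\int_0^\infty(e^{w^2}-1)e^{-s}ds\ge\frac1{\beta^2}\int_0^{\beta^2/2}\phi^2e^{-s}ds+e^{R/(1+R)}-2e^{-\beta^2/2}.
\]
As $R\to\infty$, the integral on the right tends to $2$, and $e^{R/(1+R)}=e+O(e^{-\beta^2})$. So the left side is at least $e+\beta^{-2}$ for large $R$.

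Fix $x\in\Omega$ and let $m(s)=|\{K(\cdot,x)>s\}|$. By \eqref{trunc} and Lemma \ref{cond}, the function $e^sm(s)$ is non-increasing. It tends to $\pi r_\Omega^2(x)$ as $s\to\infty$, because $K(z,x)=\log(r_\Omega^2(x)/|z-x|^2)+o(1)$ as $z\to x$. Hence
\begin{equation}\label{area}
\pi r_\Omega^2(x)e^{-s}\le m(s)\le|\Omega|e^{-s}.
\end{equation}
By \eqref{trunc}, $v=w(K(\cdot,x))$ belongs to $H_0^1(\Omega)$ and $D(v)=\int_0^\infty w'^2ds=1$. The layer cake formula and \eqref{area} give
\[
\int_\Omega(e^{v^2}-1)\,dz\ge\pi r_\Omega^2(x)(e+\beta^{-2}),\qquad\int_\Omega v^pdz\le|\Omega|\,\Gamma(p+1)\beta^{-p}.
\]
Testing with $u=v/\sqrt{4\pi}$ and taking the supremum over $x$, we find
\[
S_\Omega(\lambda,p)\ge S_\Omega^\delta+\pi\rho^2\beta^{-2}-|\lambda|\,|\Omega|\,\Gamma(p+1)\beta^{-p}
\]
for all large $\beta$. Both assertions follow.
\end{proof}

The next lemma uses Theorem \ref{thC}, whose proof in Section 3 does not depend on it.

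\begin{lemma}\label{compact}
If $S_\Omega(\lambda,p)>S_\Omega^\delta$, then $S_\Omega(\lambda,p)$ has a maximizer.
\end{lemma}

\begin{proof}
Take a maximizing sequence $u_n$ that converges to some $u\in\mathcal{H}$ weakly in $H_0^1(\Omega)$, strongly in $L^p(\Omega)$ and almost everywhere. If $u=0$, then \eqref{main} gives $S_\Omega(\lambda,p)\le S_\Omega^\delta$. So $u\ne0$, and we argue as in Lions \cite{Lio}. We have
\[
\limsup_{n\to\infty}\|\nabla(u_n-u)\|_2^2\le1-\|\nabla u\|_2^2<1
\]
and $u_n^2\le(1+\varepsilon)(u_n-u)^2+(1+\varepsilon^{-1})u^2$. Moreover $e^{u^2}\in L^q(\Omega)$ for every finite $q$. Taking $\varepsilon$ small, we see from \eqref{moser} and H\"older's inequality that $e^{4\pi u_n^2}$ is bounded in $L^q(\Omega)$ for some $q>1$. Hence $e^{4\pi u_n^2}\to e^{4\pi u^2}$ in $L^1(\Omega)$, and $u$ is a maximizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Combine Lemmas \ref{test} and \ref{compact}.
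\end{proof}

\begin{remark}
As $R\to\infty$, the energy of the test function in Lemma \ref{test} concentrates at $x$, since its energy on $\{K(\cdot,x)<s\}$ is at most $s/\beta^2$. Together with \eqref{main}, this confirms that \eqref{level} is the optimal concentration level on every bounded domain.
\end{remark}

\section{The remainder inequality and the threshold for $1\le p\le2$}

Put $v=\sqrt{4\pi}\,|u|$. By truncation and monotone convergence, Theorem \ref{thC} reduces to the inequality
\begin{equation}\label{goal}
J(v):=\int_\Omega(e^{v^2}-1)\,dx\le\pi e\rho^2+C\|v\|_1^2
\end{equation}
for bounded $v\in H_0^1(\Omega)$ with $v\ge0$ and $D(v)\le1$. We fix such a function. No constant below depends on it.

\subsection{Level sets and the Lebesgue integral}

Let $\mu(t)=|\{v>t\}|$, and define $g(t)$ for $t>0$ by
\[
e^{t^2}\mu(t)=|\Omega|e^{-g(t)},
\]
with $g(t)=\infty$ if $\mu(t)=0$. Lemma \ref{cond} with $a=0$ shows that $g\ge0$.

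\begin{lemma}\label{two}
For $0<a<b$,
\begin{equation}\label{twolevel}
a(b-a)\le2g(a)+2g(b),\qquad g(a)\le g(b)+2a(b-a).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\mu(b)>0$. By Lemma \ref{cond}, the set $\{v<a\}$ contributes at least $a^2/(a^2+g(a))$ to $D(v)$. So $\{a<v<b\}$ contributes at most $g(a)/(a^2+g(a))$, and Lemma \ref{cond} gives
\[
(b-a)^2\big(a^2+g(a)\big)\le g(a)\big(b^2-a^2+g(b)-g(a)\big).
\]
This is the same as $\big(a(b-a)-g(a)\big)^2\le g(a)g(b)$. Hence
\[
|a(b-a)-g(a)|\le\tfrac12\big(g(a)+g(b)\big),
\]
which implies both inequalities.
\end{proof}

Let $\gamma\ge1$ be any level with $g(\gamma)<\infty$. The first inequality in \eqref{twolevel}, applied to the levels $t$ and $\gamma$, gives
\begin{equation}\label{decay}
g(t)\ge q(t)-g(\gamma),\qquad\text{where }\
q(t)=\begin{cases}\gamma t/4,&0<t\le\gamma/2,\\ \gamma|t-\gamma|/4,&t\ge\gamma/2.\end{cases}
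\end{equation}

\begin{lemma}\label{alt}
There is $M=M(\Omega)$ such that \eqref{goal} holds whenever $g\geq M$ on $[1,\infty)$.
\end{lemma}

\begin{proof}
Let $\theta=\inf_{t\ge1}g(t)$. Suppose first that $\theta<\infty$, and choose $\gamma\ge1$ with $g(\gamma)\le\theta+1$. For $t\ge1$ we have both $g(t)\ge q(t)-\theta-1$ and $g(t)\ge\theta$. Therefore $g(t)\ge\frac14q(t)+\frac12\theta-\frac14$. The integral $\int_0^\infty te^{-q(t)/4}dt$ is bounded uniformly in $\gamma\ge1$, so
\[
J(v)=\int_0^\infty2te^{t^2}\mu(t)\,dt\le2e\|v\|_1+2|\Omega|\int_1^\infty te^{-g(t)}dt\le2e\|v\|_1+Ce^{-\theta/2}.
\]
This bound also holds if $\theta=\infty$. The first term is at most $\frac12\pi e\rho^2+C\|v\|_1^2$, and the second is at most $\frac12\pi e\rho^2$ when $\theta$ is large.
\end{proof}

It remains to treat the case in which
\begin{equation}\label{height}
g(\gamma)\le M\quad\text{for some }\gamma\ge1 .
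\end{equation}
We fix such a $\gamma$ and put $A=\{v>\gamma/2\}$.

\begin{lemma}\label{rough}
Under the assumption \eqref{height},
\[
\|v\|_1\ge\frac c\gamma,\qquad\int_{\Omega\setminus A}(e^{v^2}-1)\,dx\le\frac C{\gamma^2},\qquad\int_A(v-\gamma)^2e^{v^2}dx\le\frac C{\gamma^2}.
\]
\end{lemma}

\begin{proof}
Take $a=1/(2\gamma)$ and $b=\gamma$ in the second inequality of \eqref{twolevel}. It gives $g(a)\le M+1$, so $\|v\|_1\ge a\mu(a)\ge a|\Omega|e^{-M-2}$.

By \eqref{decay} we have $e^{t^2}\mu(t)\le Ce^{-q(t)}$ for all $t>0$. Thus
\[
\int_{\Omega\setminus A}(e^{v^2}-1)\,dx\le\int_0^{\gamma/2}2te^{t^2}\mu(t)\,dt\le C\int_0^\infty te^{-\gamma t/4}dt\le\frac C{\gamma^2}.
\]
Similarly, with $F(t)=(t-\gamma)^2e^{t^2}$ and $r=t-\gamma$,
\begin{align*}
\int_AF(v)\,dx&=F(\gamma/2)\mu(\gamma/2)+\int_{\gamma/2}^\infty F'(t)\mu(t)\,dt\\
&\le C\gamma^2e^{-\gamma^2/8}+C\int_{\mathbb{R}}\big(|r|+\gamma r^2+|r|^3\big)e^{-\gamma|r|/4}dr\le\frac C{\gamma^2}.\qedhere
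\end{align*}
\end{proof}

\subsection{A pointwise estimate for the Green function}

We need to extend the bound $k(x,x)\ge\tau$ off the diagonal.

\begin{lemma}\label{green}
For all distinct $x,y\in\Omega$ we have $k(x,y)\ge\tau-C/\ell(x,y)$.
\end{lemma}

If $\partial\Omega$ is smooth, this is immediate. Indeed, $k$ is positive and smooth in $\Omega\times\Omega$, and it tends to $+\infty$ when $x$ and $y$ tend to the same boundary point. By compactness, $k(x,y)\ge\tau-C|x-y|$. The argument below is needed only for irregular boundaries, where the supremum $\rho$ may not be attained.

\begin{proof}
Passing to a subdomain increases $k$. By exhaustion, it is therefore enough to treat a smooth domain on which $k(x,x)\ge\tau$, provided that the constant depends only on $\tau$. Extend $K$ by zero outside $\Omega\times\Omega$, and put $k=\ell-K$ everywhere. Since $K(\cdot,y)$ is subharmonic away from $y$, the function $k$ is superharmonic on $\mathbb{R}^2$ in each variable. It is nonnegative when $|x-y|\le1$.

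\emph{Step 1.} Let $x,y\in\Omega$. Let $\eta$ be a Lipschitz function that vanishes outside $\Omega$ and equals $1$ near $x$ and $y$. With $\psi=\ell(\cdot,x)-\ell(\cdot,y)$, we claim that
\begin{equation}\label{cut}
2\tau-2k(x,y)\le\frac1{4\pi}\int\psi^2|\nabla\eta|^2dz .
\end{equation}
We have $-\Delta\psi=4\pi(\delta_x-\delta_y)$, and $\psi=O(|z|^{-1})$, $\nabla\psi=O(|z|^{-2})$ at infinity. Hence
\begin{equation}\label{parts}
\frac1{4\pi}\int_{\mathbb{R}^2}\nabla\psi\cdot\nabla\zeta\,dz=\zeta(x)-\zeta(y)
\end{equation}
for every Lipschitz function $\zeta$ that equals $\psi$ outside $\Omega$. One such function is $h=k(\cdot,x)-k(\cdot,y)$. It is harmonic in $\Omega$, so $\int\nabla h\cdot\nabla(\psi-h)\,dz=0$. By \eqref{parts} and Dirichlet's principle,
\[
2\tau-2k(x,y)\le h(x)-h(y)=D(h)\le D\big((1-\eta)\psi\big).
\]
Finally,
\[
|\nabla((1-\eta)\psi)|^2=\psi^2|\nabla\eta|^2+\nabla\psi\cdot\nabla\big((1-\eta)^2\psi\big),
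\]
and the last term has integral zero by \eqref{parts}. This proves \eqref{cut}.

\emph{Step 2.} Fix distinct $x_0,y_0\in\Omega$, and put $d=|x_0-y_0|$, $\ell_0=\ell(x_0,y_0)$ and $k_0=k(x_0,y_0)$. We may assume that $k_0\le\tau$. Let
\[
\eta=\min\Big\{1,\ \frac4{\ell_0}\max\{K(\cdot,x_0),K(\cdot,y_0)\}\Big\}.
\]
By \eqref{trunc}, $D(\eta)\le8/\ell_0$.

We average over $(x,y)\in B_d(x_0)\times B_d(y_0)$. The functions $k(x,y)$, $k(x,y_0)$ and $k(x_0,y)$ are nonnegative there, and by superharmonicity their averages are at most $k_0$. Call a pair $(x,y)$ \emph{good} if $k(x,y_0)<\ell_0/4$ and $k(x_0,y)<\ell_0/4$. By Markov's inequality, the proportion of good pairs is at least $1-8\tau/\ell_0$. For a good pair,
\[
K(x,y_0)>\ell_0-\log4-\ell_0/4\ge\ell_0/4,
\]
and likewise $K(x_0,y)>\ell_0/4$. So $x,y\in\Omega$ and $\eta=1$ near both points, and \eqref{cut} applies. Moreover, for all pairs,
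\[
|\psi(z)|\le2\log\Big(1+\frac{3d}{|z-x|}\Big)+2\log\Big(1+\frac{3d}{|z-y|}\Big).
\]
By scaling, the average of $\psi(z)^2$ over $(x,y)$ is thus at most an absolute constant $C_0$, for every $z$. Integrating \eqref{cut} over the good pairs, and using $k\geq0$ on the others, we get
\[
k_0\ge\tau\Big(1-\frac{8\tau}{\ell_0}\Big)-\frac{C_0}2D(\eta)\ge\tau-\frac{8\tau^2+4C_0}{\ell_0}.\qedhere
\]
\end{proof}

\subsection{The exponential integral and the proofs of Theorems \ref{thC} and \ref{thB}}

\begin{proposition}\label{sharp}
Under the assumption \eqref{height},
\[
I:=\int_Ae^{v^2}dx\le\pi e\rho^2+\frac C{\gamma^2}.
\]
\end{proposition}

\begin{proof}
We may assume that $I\ge\pi e\rho^2$. Let $\nu$ be the probability measure with density $f=I^{-1}e^{v^2}\mathbf 1_A$, and let $\bar v=\int v\,d\nu$. By Lemma \ref{rough},
\begin{equation}\label{var}
\int v^2d\nu-\bar v^2\le\int(v-\gamma)^2d\nu\le\frac C{\gamma^2}.
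\end{equation}
Since $|v^2-\gamma^2|\le(v-\gamma)^2+2\gamma|v-\gamma|$, it follows that
\begin{equation}\label{mean}
\int|v^2-\gamma^2|\,d\nu\le C,\qquad\bar v^2\ge\gamma^2-C .
\end{equation}
Now apply \eqref{dual}, Lemma \ref{green} and Proposition \ref{HLS} in turn. As $\log f=v^2-\log I$ on $A$, we obtain
\begin{align*}
\bar v^2\le\iint K\,d\nu\,d\nu&\le\iint\ell\,d\nu\,d\nu+\log\rho^2+C\iint\frac{d\nu\,d\nu}\ell\\
&\le\int v^2d\nu-\log I+\log(\pi e\rho^2)+C\iint\frac{d\nu\,d\nu}\ell .
\end{align*}
By \eqref{var}, this gives
\begin{equation}\label{key}
\log\frac I{\pi e\rho^2}\le\frac C{\gamma^2}+C\iint\frac{d\nu\,d\nu}\ell .
\end{equation}

We show that the last integral is at most $C/\gamma^2$. Since $\ell\ge1$ on $\Omega\times\Omega$,
\begin{equation}\label{split}
\frac{\gamma^2}\ell\le1+(\gamma^2-\ell)_+=1+(\gamma^2-\ell)+(\ell-\gamma^2)_+ .
\end{equation}
From $K\le\ell$, \eqref{dual} and \eqref{mean} we get
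\[
\iint(\gamma^2-\ell)\,d\nu\,d\nu\le\gamma^2-\bar v^2\le C .
\]
For the last term of \eqref{split}, fix $x$, and put $\varepsilon=e^{-\gamma^2/2}$ and
\[
\sigma(y)=\frac12\big(\ell(x,y)-\gamma^2\big)_+=\log_+\frac\varepsilon{|x-y|}.
\]
At each point $y$, either $\sigma\le|v^2-\gamma^2|$ or $e^{v^2}\le\varepsilon^{-2}e^\sigma$. Hence, by \eqref{mean} and the substitution $y=x+\varepsilon z$,
\[
\int\sigma\,d\nu\le\int|v^2-\gamma^2|\,d\nu+\frac1I\int_{\{|z|<1\}}\frac1{|z|}\log\frac1{|z|}\,dz\le C .
\]
Integrating \eqref{split} now gives $\iint\ell^{-1}d\nu\,d\nu\le C/\gamma^2$. By \eqref{key}, $I\le\pi e\rho^2e^{C/\gamma^2}$. The proposition follows because $\gamma\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
We have to prove \eqref{goal}, and by Lemma \ref{alt} we may assume \eqref{height}. Lemma \ref{rough} and Proposition \ref{sharp} then give
\[
J(v)\le I+\frac C{\gamma^2}\le\pi e\rho^2+\frac C{\gamma^2}\le\pi e\rho^2+C\|v\|_1^2.\qedhere
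\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
As is done in \cite{GL} for the whole plane, we express the threshold as the supremum of a quotient:
\[
\lambda^*(p)=\sup_{u\in\mathcal{H}\setminus\{0\}}\frac{\int_\Omega e^{4\pi u^2}dx-S_\Omega^\delta}{\|u\|_p^p}.
\]
Lemma \ref{test} with $\lambda=0$ shows that $\lambda^*(p)>0$. Since $\|u\|_1$ is bounded on $\mathcal{H}$ and $1\le p\le2$, we have $\|u\|_1^2\le C\|u\|_1^p\le C\|u\|_p^p$. So $\lambda^*(p)<\infty$ by Theorem \ref{thC}.

If $\lambda<\lambda^*(p)$, then $S_\Omega(\lambda,p)>S_\Omega^\delta$, and Lemma \ref{compact} provides a maximizer. If $\lambda>\lambda^*(p)$, then
\[
\int_\Omega\big(e^{4\pi u^2}-\lambda|u|^p\big)\,dx<S_\Omega^\delta\qquad\text{for every }u\in\mathcal{H}.
\]
This includes $u=0$, because $|\Omega|<S_\Omega^\delta$. On the other hand, $S_\Omega(\lambda,p)\ge S_\Omega^\delta$ by Lemma \ref{test}. Hence $S_\Omega(\lambda,p)=S_\Omega^\delta$, and no function attains this value.
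\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{HLS}]
Schwarz symmetrization preserves $\int f\log f\,dx$. It does not decrease the double integral, by the Riesz rearrangement inequality for the kernel $\log_+(L^2/|x-y|^2)$ with $L$ large. So we may assume that $f$ is radial and non-increasing.

For $0<m<1$, let $a(m)$ be the area of the centered disc on which $f$ has mass $m$. The function $a$ is bounded and locally Lipschitz, and $a(m)\ge m/\|f\|_\infty$. For almost every $m$ we have $f=1/a'(m)$ on the boundary of that disc. The mean of $\ell$ over two centered circles of radii $r\le r'$ is $-2\log r'$. Therefore
\begin{align*}
\iint\ell(x,y)f(x)f(y)\,dx\,dy&=\log\pi-\int_0^12m\log a\,dm,\\
\int f\log f\,dx&=-\int_0^1\log a'\,dm .
\end{align*}
Integrate the inequality $\log t\le t-1$ with $t=m(1-m)a'/a$. Using $\int_0^1\log(m(1-m))\,dm=-2$ and then integrating by parts, we get
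\[
\int_0^1\log\frac{a'}{a}\,dm-2\le\int_0^1m(1-m)(\log a)'\,dm-1=\int_0^1(2m-1)\log a\,dm-1 .
\]
Thus $\int_0^1\log a'\,dm\le1+\int_0^12m\log a\,dm$, which is the assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} D. R. Adams, A sharp inequality of J. Moser for higher order derivatives, Ann. of Math. 128 (1988), 385--398.

\bibitem{Bec} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality, Ann. of Math. 138 (1993), 213--242.

\bibitem{CLMP} E. Caglioti, P.-L. Lions, C. Marchioro and M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description, Comm. Math. Phys. 143 (1992), 501--525.

\bibitem{CL} E. Carlen and M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, Geom. Funct. Anal. 2 (1992), 90--104.

\bibitem{CC} L. Carleson and S.-Y. A. Chang, On the existence of an extremal function for an inequality of J. Moser, Bull. Sci. Math. 110 (1986), 113--127.

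\bibitem{CJLZ} L. Chen, R. Jiang, G. Lu and M. Zhu, Existence and nonexistence of extremals for Trudinger-Moser inequalities with $L^p$ type perturbation on any bounded planar domains, arXiv:2506.23076.

\bibitem{CJLZ2} L. Chen, R. Jiang, G. Lu and M. Zhu, A complete characterization of the existence of extremals for the Trudinger-Moser inequality on $\mathbb{R}^2$ under sharp $L^p$-perturbations, arXiv:2608.09060.

\bibitem{FDR} D. G. de Figueiredo, J. M. do \'O and B. Ruf, On an inequality by N. Trudinger and J. Moser and related elliptic equations, Comm. Pure Appl. Math. 55 (2002), 135--152.

\bibitem{DT} O. Druet and P.-D. Thizy, Multi-bump analysis for Trudinger-Moser nonlinearities. I. Quantification and location of concentration points, J. Eur. Math. Soc. 22 (2020), 4025--4096.

\bibitem{Flu} M. Flucher, Extremal functions for the Trudinger-Moser inequality in 2 dimensions, Comment. Math. Helv. 67 (1992), 471--497.

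\bibitem{GL} K. Guo and Y. Liu, Threshold attainment and sharp asymptotics for $L^p$-perturbed Moser-Trudinger functionals on $\mathbb{R}^2$, arXiv:2610.29402.

\bibitem{Has} M. Hashizume, Maximization problem on Trudinger-Moser inequality involving Lebesgue norm, J. Funct. Anal. 279 (2020), 108513.

\bibitem{IMNS} S. Ibrahim, N. Masmoudi, K. Nakanishi and F. Sani, Sharp threshold nonlinearity for maximizing the Trudinger-Moser inequalities, J. Funct. Anal. 278 (2020), 108302.

\bibitem{LS} J. Li and W. Sun, A dual variational principle for the Moser-Trudinger inequality: existence, uniqueness and stability of extremals, arXiv:2610.25375.

\bibitem{Li} Y. Li, Remarks on the extremal functions for the Moser-Trudinger inequality, Acta Math. Sin. (Engl. Ser.) 22 (2006), 545--550.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., Providence, 2001.

\bibitem{Lio} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 1, Rev. Mat. Iberoamericana 1 (1985), 145--201.

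\bibitem{MalM} A. Malchiodi and L. Martinazzi, Critical points of the Moser-Trudinger functional on a disk, J. Eur. Math. Soc. 16 (2014), 893--908.

\bibitem{ManM} G. Mancini and L. Martinazzi, The Moser-Trudinger inequality and its extremals on a disk via energy estimates, Calc. Var. Partial Differential Equations 56 (2017), Art. 94.

\bibitem{MT} G. Mancini and P.-D. Thizy, Non-existence of extremals for the Adimurthi-Druet inequality, J. Differential Equations 266 (2019), 1051--1072.

\bibitem{Mos} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{Thi} P.-D. Thizy, When does a perturbed Moser-Trudinger inequality admit an extremal?, Anal. PDE 13 (2020), 1371--1415.

\bibitem{Tru} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, J. Math. Mech. 17 (1967), 473--483.

\end{thebibliography}

\end{document}
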